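\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\sla}[1]{#1\hspace{-0.5em}/}
\newcommand{\mg}{m_{\tilde g}}
\newcommand{\mW}{m_{\tilde W}}
\newcommand{\mB}{m_{\tilde B}}

\title{Absolute squark masses from gluino decay\\ at a 100\,TeV hadron collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In pure gravity mediation, gluino branching ratios measured at a 100\,TeV collider give ratios of squark masses but not their overall scale. We show that the same events also determine the scale, even when the gluino decays promptly and the Higgsinos are heavy. The three gaugino masses form a triangle in the complex plane that closes only at the sfermion scale, and the mean dijet masses squared in gluino decay measure its angle. We construct estimators that do not depend on the production cross section, parton distributions, luminosity, gluino spin correlations or squark flavor structure. For a 6\,TeV gluino, a sfermion scale of 250\,TeV and $30\,{\rm ab}^{-1}$, an analytic parton-level estimate gives the scale to within a factor of $1.6$--$2.1$ at $1\sigma$, apart from a theoretical uncertainty of about a factor of $1.5$.
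\end{abstract}

\section{Introduction}
\label{sec:intro}

A new collider at the energy frontier may discover only the lightest part of a new sector. Its measurements must then tell us where the remaining particles are. This is the expected situation in pure gravity mediation~\cite{PGM}. The gauginos of this supersymmetric (SUSY) model obtain loop-suppressed masses from anomaly mediation~\cite{AMSB}, while the sfermions and Higgsinos are one or two orders of magnitude heavier. A 100\,TeV $pp$ collider (FCC-hh) could discover a 2.9\,TeV Wino through disappearing tracks~\cite{Saito}, and could measure the gaugino masses~\cite{Asai} and the charged Wino lifetime~\cite{lifetime}. It would not produce the squarks.

Chigusa, Hamaguchi, Moroi, Niki and Ono~\cite{CHMNO} showed that gluino decays nevertheless probe the squarks. By counting leptons, $W$-jets and $b$-jets, they constrained the Bino fraction $x$ and the third-generation fraction $y$ of the decays, and from these two squark mass ratios. The overall squark mass cancels in $x$ and $y$. Their method also needs a prediction of the event rate, and the conversion of $x$ into a mass ratio needs the phases of the gaugino masses.

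The known collider probes of the overall scale do not apply to this spectrum. Squark--gluino production reaches squark masses of about 30\,TeV~\cite{Ellis}. A displaced gluino decay requires about $10^3$\,TeV even for a 2\,TeV gluino~\cite{Agrawal}. In between, the loop decay $\tilde g\to g\tilde H$ is logarithmically sensitive to the stop mass~\cite{SST1,Agrawal} and can fix it to within a factor of 2--3~\cite{FCC}, but only if the Higgsino is lighter than the gluino.

In this paper we determine the scale without a light Higgsino. We build on three known facts. First, the gaugino masses of the model obey a triangle inequality, which can be used to test it~\cite{AMNY,Asai}. Second, they depend logarithmically on the sfermion masses~\cite{GGW,GKZ}. Third, the dijet mass spectrum in gluino decay depends on a relative gaugino phase~\cite{MKW}. Our new observation is that this phase turns the inequality into an equation for the sfermion scale, with a unique solution. We also show how to extract the phase and the branching ratios from events with Wino tracks without any model of gluino production. The mass ratios of Ref.~\cite{CHMNO} then become absolute masses. All calculations are analytic. We have performed no simulation, so the quoted accuracies are parton-level estimates.

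Section~\ref{sec:model} derives the equation for the scale and the decay distribution. Section~\ref{sec:analysis} constructs the estimators and evaluates their accuracy. Section~\ref{sec:implication} obtains the individual squark masses, and Section~\ref{sec:summary} collects the results.

\section{Model}
\label{sec:model}

We consider minimal pure gravity mediation with $\mW<\mB<\mg$. For now the sfermions, Higgsinos and heavy Higgs bosons have a common mass $M_*$. This is relaxed in Section~\ref{sec:implication}. With $(g_1,g_2,g_3)=(g',g,g_s)$, we define
\begin{align}
a_i=\frac{g_i^2}{16\pi^2},\qquad a_t=\frac{y_t^2}{16\pi^2},\qquad A_i=\frac{M_i}{a_i},
\end{align}
where $M_i$ are the complex gaugino masses in the basis with real gaugino--quark--squark couplings.

In the $\overline{\rm DR}$ scheme, anomaly mediation gives $A_i=\hat b_i m_{3/2}$. The two-loop beta functions yield~\cite{GGW,GKZ}
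\begin{align}
\hat b_1&=11+\tfrac{199}{9}a_1+9a_2+\tfrac{88}{3}a_3-\tfrac{26}{3}a_t,\nonumber\\
\hat b_2&=1+3a_1+25a_2+24a_3-6a_t,\\
\hat b_3&=-3+\tfrac{11}{3}a_1+9a_2+14a_3-4a_t.\nonumber
\end{align}
After the heavy particles are integrated out, the $\overline{\rm MS}$ parameters at a scale $Q\sim M_*$ are
\begin{align}
A_i&=(1+t_i)(\hat b_i m_{3/2}+\theta_iL),\label{eq:match}\\
\frac{t_i}{a_i}&=\frac43C_i+\sum_\Phi S_i(\Phi)\left(\frac23\ln\frac{m_\Phi^2}{Q^2}-\frac12\right)
+\theta_i\left(\frac16\ln\frac{m_H^2}{Q^2}-\frac34\right).\label{eq:t}
\end{align}
Here $\theta_i=(1,1,0)$ and $C_i=(0,2,3)$. The Higgsino threshold $L\propto\mu\sin2\beta$ is an unknown complex number, and $m_H=|\mu|=m_A$. The sum runs over sfermion multiplets, whose Dynkin indices add up to $\sum_\Phi S_i=(10,6,6)$.

Equation~\eqref{eq:t} combines three standard one-loop results. In units of $a_i$, they are:
\begin{itemize}
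\item The shift of $\ln M_i$ is $S_i[\ln(m_\Phi^2/Q^2)-\frac12]$ for each sfermion and $\ln(m_H^2/Q^2)-\frac34$ for the Higgs sector~\cite{GKZ}.
\item The corresponding shifts of $\ln g_i^{-2}$ are $-\frac13S_i\ln(m_\Phi^2/Q^2)$ and $-\frac56\ln(m_H^2/Q^2)$.
\item The change of scheme adds $C_i$ to $\ln M_i$ and $C_i/3$ to $\ln g_i^{-2}$~\cite{MV}.
\end{itemize}
At $Q=M_*$ this gives $t_i=(-\frac{23}{4}a_1,-\frac{13}{12}a_2,a_3)$. Two-loop corrections proportional to $\mu\sin2\beta$ are not included, and we return to them in Section~\ref{sec:results}.

Let $\hat A_i=A_i/(1+t_i)$. Eliminating $m_{3/2}$ and $L$ from Eq.~\eqref{eq:match}, we find
\begin{align}
\hat A_1=\hat A_2-K\hat A_3\qquad\mbox{at }Q=M_*,\label{eq:triangle}
\end{align}
where
\begin{align}
K=\frac{\hat b_1-\hat b_2}{-\hat b_3}
=\frac{10}{3}\left(1+\frac{47}{15}a_1+\frac75a_2+\frac{26}{5}a_3-\frac85a_t\right).
\end{align}
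Below $M_*$ no renormalizable interaction connects different gauginos, so each $M_i$ is rescaled by a real factor. The quantities
\begin{align}
c_{\tilde W}=\cos\arg(M_2/M_3),\qquad c_{\tilde B}=\cos\arg(M_1/M_3)
\end{align}
are therefore independent of $Q$. The modulus of Eq.~\eqref{eq:triangle} gives our basic equation,
\begin{align}
|\hat A_1|^2=|\hat A_2|^2+K^2|\hat A_3|^2-2c_{\tilde W}K|\hat A_2||\hat A_3|\qquad\mbox{at }Q=M_*.
\label{eq:master}
\end{align}
Dividing Eq.~\eqref{eq:triangle} by $\hat A_3$ and taking the imaginary part relates the two phases:
\begin{align}
1-c_{\tilde B}^2=w^2(1-c_{\tilde W}^2),\qquad w\equiv|\hat A_2/\hat A_1|.\label{eq:phases}
\end{align}
For $w<1$, the identity $\hat A_2=\hat A_1+K\hat A_3$ requires $c_{\tilde B}<0$.

The moduli in Eq.~\eqref{eq:master} follow from the measured masses. The pole masses are
\begin{align}
\mB=|M_1|,\qquad \mW=|M_2|(1+8a_2),\qquad \mg=|M_3|(1+12a_3),
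\end{align}
each evaluated at $Q=|M_i|$. Above the gaugino masses the running is~\cite{GR}
\begin{align}
\frac{d\ln M_i}{d\ln Q}=-6C_ia_i-228\,\delta_{i3}a_3^2,\qquad
\frac{d\ln g_i^2}{d\ln Q}=2b_ia_i+44\,\delta_{i3}a_3^2,
\end{align}
with $b_i=(\frac{41}{6},-\frac{11}{6},-5)$. We display only the pure QCD terms at two loops. It follows that $d\ln A_i/d\ln Q=-\gamma_i$, where
\begin{align}
\gamma_1=\tfrac{41}{3}a_1,\qquad\gamma_2=\tfrac{25}{3}a_2,\qquad\gamma_3=8a_3+272a_3^2.
\end{align}
The $\gamma_i$ differ from one another, so the triangle closes only at one scale.

To prove this, fix the pole masses and $c_{\tilde W}$, and define $F(Q)=\ln|\hat A_2-K\hat A_3|-\ln|\hat A_1|$. Then
\begin{align}
-\frac{dF}{d\ln Q}=\gamma_3-\gamma_1-(\gamma_3-\gamma_2)\,{\rm Re}\frac{\hat A_2}{\hat A_2-K\hat A_3}\equiv\gamma_* .
\label{eq:slope}
\end{align}
The running of $K$ and $t_i$, omitted here, changes $\gamma_*$ by a few percent. At a zero of $F$, the last fraction has modulus $w$. For $\mW<\mB$ and $\mg<Q<10^4$\,TeV we have $w<g_1^2/g_2^2<0.4$. For the masses considered below, this range also has $\gamma_3>0.037$, $\gamma_3>\gamma_2>0.019$ and $\gamma_1<0.013$. Hence, at every zero,
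\begin{align}
\gamma_*>0.6\gamma_3+0.4\gamma_2-\gamma_1>0.015 .
\end{align}
A function that decreases through each of its zeros has at most one. Thus \emph{the three gaugino masses and $c_{\tilde W}$ determine $M_*$ uniquely}.

Table~\ref{tab:points} lists our sample points. We take $\mg$, $\mW$ and the cross sections from Ref.~\cite{CHMNO}. As in Ref.~\cite{Asai}, $L/m_{3/2}$ is real and positive, so that $c_{\tilde W}=c_{\tilde B}=-1$. This choice defines the sample points but is not assumed in the measurement. The Bino mass is calculated from Eq.~\eqref{eq:master}.\footnote{Our Bino masses are lower than the 3660 and 4060\,GeV used in Refs.~\cite{Asai,CHMNO}, which we could not reproduce. For the first point of Ref.~\cite{Asai}, $m_{3/2}=250$\,TeV and $L=800$\,TeV give $g_1^2(11m_{3/2}+L)/16\pi^2=3.15$\,TeV with $g_1^2=0.140$.} The couplings at 250\,TeV are $g_i^2=(0.140,0.386,0.78)$, obtained by two-loop running from the inputs of Ref.~\cite{inputs}. We take $y_t^2=0.53$.

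\begin{table}[t]
\centering
\begin{tabular}{c|cc}
\hline\hline
 & Point $1'$ & Point $2'$\\ \hline
$\mg$ [GeV] & 6000 & 7000\\
$\mW$ [GeV] & 2900 & 2900\\
$\mB$ [GeV] & 3190 & 3630\\
$\sigma(pp\to\tilde g\tilde g)$ [fb] & 7.9 & 2.7\\ \hline
$|\hat A_2|$ [TeV] & 1020 & 1020\\
$K|\hat A_3|$ [TeV] & 2595 & 3100\\
$w$ & 0.283 & 0.248\\
$\gamma_*$ & 0.0267 & 0.0274\\
\hline\hline
\end{tabular}
\caption{Sample points, with $M_*=250$\,TeV and $c_{\tilde W}=-1$.}
\label{tab:points}
\end{table}

The phase is indispensable. The gaugino masses of Point $1'$ also solve Eq.~\eqref{eq:master} for $M_*=50$\,TeV and $c_{\tilde W}=-0.78$, and a change of the squark mass ratios restores the same $x$ and $y$. At this point, masses and branching ratios alone give no lower limit on $M_*$.

We now turn to the decay $\tilde g(P)\to\chi(k)\,q(p)\,\bar q(\bar p)$ with $\chi=\tilde W,\tilde B$. We work at tree level, neglect quark masses, and keep the leading power of $1/M_*$. Squark exchange then gives, for each quark chirality,
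\begin{align}
{\cal L}=\big[\bar\chi\gamma^\mu\Gamma\tilde g^a\big]\sum_{ij}C_{ij}\,\bar q_i\gamma_\mu T^aP_{L,R}\,q_j,
\qquad \Gamma=i\sin\frac{\phi}{2}-\gamma_5\cos\frac{\phi}{2}.
\label{eq:Leff}
\end{align}
The gaugino masses have been rotated to positive values, and $\cos\phi=c_\chi$. For the Wino an $SU(2)_L$ generator is understood. The matrix $C$ is proportional to the inverse squark mass-squared matrix. It is Hermitian, and remains so under renormalization~\cite{SST2}. We allow arbitrary flavor violation.

For a gluino with spin vector $S$, the gaugino tensor is
\begin{align}
H^{\mu\nu}=\tfrac12{\rm Tr}\big[(\sla{k}+m_\chi)\gamma^\mu\Gamma(\sla{P}+\mg)(1+\gamma_5\sla{S})\gamma^\nu\Gamma^\dagger\big].
\end{align}
Move $\Gamma^\dagger$ to the left until it meets $\Gamma$. The product is $1$ if it has passed an even number of $\gamma^\alpha$ matrices, and $-\cos\phi+i\gamma_5\sin\phi$ otherwise. The spin-dependent part is therefore
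\begin{align}
\frac{\mg}{2}{\rm Tr}\big[\sla{k}\gamma^\mu\gamma_5\sla{S}\gamma^\nu\big]
+\frac{m_\chi}{2}{\rm Tr}\big[\gamma^\mu(-\cos\phi+i\gamma_5\sin\phi)\sla{P}\gamma_5\sla{S}\gamma^\nu\big].
\end{align}
Since $P\cdot S=0$, this contains only Levi-Civita tensors and $P^\mu S^\nu-S^\mu P^\nu$. It is antisymmetric. The symmetric part is independent of $S$:
\begin{align}
H^{(\mu\nu)}=2\big[k^\mu P^\nu+k^\nu P^\mu-g^{\mu\nu}(k\cdot P+c_\chi\mg m_\chi)\big].
\label{eq:H}
\end{align}

We do not distinguish quarks from antiquarks, so each final state is added to its charge conjugate. Because $|C_{ij}|=|C_{ji}|$, the antisymmetric part of the quark tensor cancels, leaving $p_\mu\bar p_\nu+p_\nu\bar p_\mu-g_{\mu\nu}\,p\cdot\bar p$. The rate is then independent of the gluino spin, and is proportional to
\begin{align}
&(k\cdot p)(P\cdot\bar p)+(k\cdot\bar p)(P\cdot p)+c_\chi\mg m_\chi\,p\cdot\bar p\nonumber\\
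&\qquad=\tfrac18\big[(\mg^2-m_\chi^2)^2-s^2-\lambda z^2+4c_\chi\mg m_\chi s\big].
\end{align}
Here $s=(p+\bar p)^2$ and $\lambda=[(\mg-m_\chi)^2-s][(\mg+m_\chi)^2-s]$. The variable $z$ is the cosine of the angle between a quark and $\chi$ in the dijet rest frame. The cancellation of spin effects is a known property of Majorana fermions~\cite{Majorana}. The derivation above shows that it holds here for any phase and any squark mixing.

It is convenient to introduce
\begin{align}
D_\chi=\mg-m_\chi,\qquad\xi=\frac{s}{D_\chi^2},\qquad\rho=\frac{D_\chi^2}{(\mg+m_\chi)^2}.
\end{align}
The phase space measure is proportional to $\sqrt\lambda\,ds\,dz$, and we obtain
\begin{align}
\frac{d\Gamma_\chi}{d\xi\,dz}&\propto\sqrt{(1-\xi)(1-\rho\xi)}\,\big({\cal A}-{\cal B}z^2\big),\label{eq:dist}\\
{\cal A}&=(1-\xi)(1+\rho\xi)+(1+c_\chi)(1-\rho)\xi,\qquad{\cal B}=(1-\xi)(1-\rho\xi).\nonumber
\end{align}
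For $c_\chi=-1$ the spectrum falls as $(1-\xi)^{3/2}$ at the endpoint, whereas for any other phase it falls as $(1-\xi)^{1/2}$. This makes the phase particularly well measurable near the sample points.

The Bino subsequently decays to $\tilde W^\pm W^\mp$ or $\tilde W^0h$. The first mode proceeds through Bino--Wino mixing. In terms of the real fields $W^{1,2}$ and $\tilde W^{1,2}$, its current has the same form as the gaugino current in Eq.~\eqref{eq:Leff}, with some other phase. The sum over $W$ polarizations is a symmetric tensor. By Eq.~\eqref{eq:H}, the charge-summed decay is therefore isotropic for any Bino polarization (see also Ref.~\cite{BdGK}).

\section{Analysis}
\label{sec:analysis}

\subsection{Setup}

We use the selection of Ref.~\cite{CHMNO}, which is expected to remove the standard model background~\cite{Saito,Asai}. It demands missing transverse energy above 1\,TeV and two charged Wino tracks with $|\eta|<1.5$ and transverse length above $L_0=10$\,cm. Neglecting neutrinos, the probability of passing depends only on the Wino momenta:
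\begin{align}
{\cal P}(k_1,k_2)=\Theta\big(|\vec k_{1T}+\vec k_{2T}|-1\,{\rm TeV}\big)
\prod_{I=1,2}\Theta(1.5-|\eta_I|)\exp\left(-\frac{L_0\,\mW}{c\tau\,k_{IT}}\right).
\end{align}
The arguments below hold for any function ${\cal P}(k_1,k_2)$.

The tracks and their velocities allow the Wino and gluino momenta to be reconstructed~\cite{Asai}. We assume that the decay products are correctly assigned to each gluino, and that direct decays are distinguished from Bino cascades by the additional $W$ boson.

\subsection{Method}

We first remove the dependence on production. The charge-summed decay matrix of each gluino is proportional to the identity in spin and color. In the narrow-width limit, for any production density matrix, the selected events are thus distributed as
\begin{align}
dN=d\Pi(P_1,P_2)\;d\varrho(\omega_1)\;d\varrho(\omega_2)\;{\cal P}(k_1,k_2).
\label{eq:fact}
\end{align}
Here $d\Pi$ is the unknown production spectrum and $\omega_I$ denotes the decay variables of gluino $I$. The distribution $d\varrho$ is the isotropic one derived in Section~\ref{sec:model}.

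Consider one decay, and condition on the data ${\cal C}$ consisting of both gluino momenta and the other decay. The factor $d\Pi$ then drops out. The momentum of $\chi$ is fixed by $\xi$ and by its direction in the gluino rest frame, and does not depend on $z$. Let $\epsilon_\chi(\xi;{\cal C})$ be the average of ${\cal P}$ over this direction and, for a cascade, over the direction of the Bino decay. We include in $\epsilon_\chi$ the probability that the Wino is charged. The conditional density is
\begin{align}
p_\chi(\xi,z|{\cal C})\propto\epsilon_\chi(\xi;{\cal C})\sqrt{(1-\xi)(1-\rho\xi)}\,\big({\cal A}-{\cal B}z^2\big).
\label{eq:cond}
\end{align}
It involves only the gaugino masses, the phase, $c\tau$ and the tracker geometry.

The $z$ average of ${\cal A}-{\cal B}z^2$ is $\frac23(1-\xi)(1+2\rho\xi)+(1+c_\chi)(1-\rho)\xi$. The conditional moments are therefore
\begin{align}
\langle\xi^n\rangle=\frac{U_n+(1+c_\chi)V_n}{U_0+(1+c_\chi)V_0},\qquad
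U_n=\int_0^1\xi^nu\,d\xi,\qquad V_n=\int_0^1\xi^nru\,d\xi,
\label{eq:moments}
\end{align}
with
\begin{align}
u=\epsilon_\chi(1-\xi)^{3/2}(1-\rho\xi)^{1/2}(1+2\rho\xi),\qquad
r=\frac{3(1-\rho)\xi}{2(1-\xi)(1+2\rho\xi)}.
\end{align}
The function $r$ is increasing, so
\begin{align}
V_1U_0-U_1V_0=\frac12\iint d\xi\,d\xi'\,(\xi-\xi')\,[r(\xi)-r(\xi')]\,u(\xi)u(\xi')>0 .
\end{align}
Hence $\langle\xi\rangle$ increases strictly with $c_\chi$, whatever the acceptance.

We propose to solve the two equations
\begin{align}
\sum_{j\in\chi}\big[s_j-D_\chi^2\langle\xi\rangle_{{\cal C}_j}\big]=0,\qquad\chi=\tilde W,\tilde B,
\label{eq:est}
\end{align}
where $j$ runs over the selected decays of type $\chi$. At the true parameters each term has zero expectation value, for every $d\Pi$ and every squark flavor structure. For known masses, monotonicity implies that each equation has at most one solution for $c_\chi$.

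Two further relations follow from Eqs.~\eqref{eq:fact} and \eqref{eq:cond}. First, at fixed $\xi$ we have $\langle z^2\rangle=({\cal A}/3-{\cal B}/5)/({\cal A}-{\cal B}/3)$, and so
\begin{align}
\Big\langle(3{\cal A}-{\cal B})z^2-{\cal A}+\tfrac35{\cal B}\Big\rangle=0 .
\end{align}
This equation is linear in $c_\chi$ and does not contain $\epsilon_\chi$. It provides a check of the phase that is independent even of the Wino lifetime and the track efficiency. Second, the conditional probability that a selected decay is a cascade is
\begin{align}
\frac{x\,\bar\epsilon_{\tilde B}({\cal C})}{x\,\bar\epsilon_{\tilde B}({\cal C})+(1-x)\,\bar\epsilon_{\tilde W}({\cal C})},
\label{eq:xcond}
\end{align}
where $\bar\epsilon_\chi$ is $\epsilon_\chi$ averaged with Eq.~\eqref{eq:dist}. This determines $x$ without a predicted event rate. The acceptance is flavor blind, so the flavor fractions within each channel need no such correction.

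To obtain $M_*$, we take $\mW$ and $\Delta=\mB-\mW$ from the mass measurements of Ref.~\cite{Asai}. We impose Eq.~\eqref{eq:phases}, solve Eqs.~\eqref{eq:est} for $\mg$ and $c_{\tilde W}$, and insert the result into Eq.~\eqref{eq:master}. Because $w^2$ is small, the Bino channel mainly measures $\mg$, and the Wino channel then measures the phase. We do not use the reconstructed gluino mass peak, which would add information.

The errors follow by linearization around $c_{\tilde W}=-1$. Let $\bar s_\chi$ be the sample mean of $s$, and define
\begin{align}
v_\chi=\frac{\sqrt{\langle\xi^2\rangle-\langle\xi\rangle^2}}{\langle\xi\rangle},\qquad
b_\chi=\frac{\partial\ln\langle\xi\rangle}{\partial c_\chi}=\frac{V_1}{U_1}-\frac{V_0}{U_0}.
\end{align}
For $N_\chi$ decays, the error of $\ln\bar s_\chi$ is $v_\chi/\sqrt{N_\chi}$. In this variance we neglect the correlation that the missing energy cut induces between the two decays of an event. Equation~\eqref{eq:phases} gives $dc_{\tilde B}=w^2dc_{\tilde W}$. Neglecting the weak mass dependence of $\langle\xi\rangle$, we have
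\begin{align}
d\ln\bar s_{\tilde W}&=\frac{2\,dD_{\tilde W}}{D_{\tilde W}}+b_{\tilde W}\,dc_{\tilde W},\label{eq:lin1}\\
d\ln\bar s_{\tilde B}&=\frac{2\,(dD_{\tilde W}-d\Delta)}{D_{\tilde B}}+w^2b_{\tilde B}\,dc_{\tilde W}.\label{eq:lin2}
\end{align}
Equations~\eqref{eq:master} and \eqref{eq:slope} give
\begin{align}
\gamma_*\,d\ln M_*=p_3(1-w)\frac{d\mg}{\mg}+p_2w\frac{d\mW}{\mW}-\frac{d\mB}{\mB}-w(1-w)\,dc_{\tilde W}.
\label{eq:lin3}
\end{align}
Here $p_3\simeq1.16$ and $p_2\simeq1.04$ are the derivatives of $\ln|\hat A_{3,2}|$ with respect to the logarithms of the pole masses. They exceed unity because each mass also sets the scale where its running starts.

\subsection{Numerical results}
\label{sec:results}

In the cut flow of Ref.~\cite{CHMNO}, 536 of $10^5$ events pass for $\mg=6$\,TeV and $x=y=0.5$. We use this efficiency for both points, and take equal numbers $N$ of direct and cascade decays. With $30\,{\rm ab}^{-1}$, this gives $N\simeq1270$ for Point $1'$ and $N\simeq430$ for Point $2'$.

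In an experiment, $\epsilon_\chi$ would be calculated event by event. For the estimate we model it as $\epsilon_\chi\propto1-\nu\xi$, since a larger $\xi$ gives a slower Wino. We vary $\nu$ from 0, a flat acceptance, to 1, an acceptance that vanishes at the endpoint. Expanding $\sqrt{1-\rho\xi}$ reduces Eq.~\eqref{eq:moments} to Euler beta functions. For example, the Wino channel of Point $1'$ has $\rho=0.1213$, and for $\epsilon=1$,
\begin{align}
U_{0,1,2,3}&=0.4199,\ 0.1231,\ 0.0555,\ 0.0306,\nonumber\\
V_{0,1,2}&=0.3390,\ 0.1925,\ 0.1278 .
\end{align}
For $\nu\neq0$ one replaces $U_n$ by $U_n-\nu U_{n+1}$, and similarly for $V_n$.

For Point $1'$ with $\nu=1/2$, Eqs.~\eqref{eq:lin1} and \eqref{eq:lin2} yield
\begin{align}
dD_{\tilde W}/{\rm TeV}=1.52\,e-0.13\,d\ln\bar s_{\tilde W},\qquad
dc_{\tilde W}=1.61\,d\ln\bar s_{\tilde W}-1.46\,e,
\end{align}
where $e=d\ln\bar s_{\tilde B}+2\,d\Delta/D_{\tilde B}$. Equation~\eqref{eq:lin3} then becomes
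\begin{align}
d\ln M_*=19.0\,d\ln\bar s_{\tilde B}-12.9\,d\ln\bar s_{\tilde W}
-2.8\,\frac{d\mW}{\rm TeV}+1.8\,\frac{d\Delta}{\rm TeV}.
\label{eq:final}
\end{align}
The dependence on $\Delta$ largely cancels, and we simply assume $\delta\Delta=50$\,GeV. For $\delta\mW$ we use 75 and 109\,GeV at the two points. These are the values found in Ref.~\cite{Asai} for $10\,{\rm ab}^{-1}$, and we do not reduce them at higher luminosity. The errors are added in quadrature.

\begin{table}[t]
\centering
\begin{tabular}{cc|cccc|c|cc}
\hline\hline
 & & & & & & & \multicolumn{2}{c}{$\delta\ln M_*$}\\
Point & $\nu$ & $v_{\tilde W}$ & $b_{\tilde W}$ & $v_{\tilde B}$ & $b_{\tilde B}$ & $\sqrt N\,\delta_{\rm stat}$ & $10\,{\rm ab}^{-1}$ & $30\,{\rm ab}^{-1}$\\ \hline
 & 0 & 0.735 & 0.757 & 0.737 & 0.807 & 15.6 & 0.79 & 0.49\\
$1'$ & 1/2 & 0.767 & 0.672 & 0.769 & 0.716 & 17.7 & 0.89 & 0.55\\
 & 1 & 0.790 & 0.465 & 0.792 & 0.493 & 23.9 & 1.2 & 0.75\\ \hline
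 & 0 & 0.731 & 0.674 & 0.737 & 0.794 & 15.0 & 1.3 & 0.76\\
$2'$ & 1/2 & 0.763 & 0.600 & 0.769 & 0.705 & 16.9 & 1.4 & 0.85\\
 & 1 & 0.787 & 0.417 & 0.791 & 0.486 & 22.6 & 1.9 & 1.1\\
\hline\hline
\end{tabular}
\caption{Linearized $1\sigma$ errors at parton level. The error of $\ln M_*$ due to the two dijet means is $\delta_{\rm stat}$. The last two columns also include $\delta\mW$ and $\delta\Delta$.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} shows the results. With $30\,{\rm ab}^{-1}$, $M_*$ is determined to within a factor of $1.6$--$2.1$ at Point $1'$ and $2.1$--$3.1$ at Point $2'$. The ranges correspond to $0\le\nu\le1$.

The accuracy is best for $c_{\tilde W}$ near $-1$. Take the gluino and Wino masses of Point $1'$ as known, and $\nu=0$. Equation~\eqref{eq:moments} then gives $\sqrt N\,\delta c_{\tilde W}=0.97$, $2.1$, $3.9$ and $8.1$ for $c_{\tilde W}=-1$, $-0.57$, $0$ and $1$. For these masses and $M_*=250$\,TeV, Eq.~\eqref{eq:master} allows a Wino lighter than the Bino only if $c_{\tilde W}<-0.57$. A light gluino thus selects the favorable region. The less favorable phases require a heavier gluino, and would give a much weaker constraint on $M_*$.

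We next consider systematic errors. The uncertainties of the cross section, luminosity and parton distributions, estimated in Ref.~\cite{CHMNO} at about 20\%, are absent from Eqs.~\eqref{eq:est} and \eqref{eq:xcond}. Errors common to both channels partly cancel in Eq.~\eqref{eq:final}:
\begin{itemize}
\item A 1\% error in the jet energy scale shifts $\ln M_*$ by $0.12$ through the two means.
\item A common error of $0.1$ in $\nu$, for instance from the Wino lifetime, changes both means by 2.4\% and $\ln M_*$ by $0.15$.
\item An unbiased relative resolution $R$ in $s$ leaves Eq.~\eqref{eq:est} unbiased and replaces $v^2$ by $v^2+R^2(1+v^2)$. For $R=20\%$, the statistical error grows by 5\%.
\end{itemize}
We have not evaluated QCD corrections to the spectra, top mass effects, jet cuts or wrong assignments. The last is likely to be the most important, especially at Point $1'$, where $\Delta$ is only 290\,GeV. A reconstruction efficiency $f_{\rm rec}$ enlarges $\delta_{\rm stat}$ by $f_{\rm rec}^{-1/2}$, and misassigned decays would require a detector-level correction. Table~\ref{tab:results} should therefore not be read as a detector-level projection like that of Ref.~\cite{CHMNO}.

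Finally, a relative error of 1\% in the triangle relation shifts $\ln M_*$ by $0.01/\gamma_*\simeq0.37$. We expect the omitted terms to be of about this size. They include the two-loop gluino pole mass, which is known~\cite{Martin}. They also include the two-loop terms proportional to $\mu\sin2\beta$. Their relative size is of order $a_{t,2}|L/\hat A_1|<10^{-3}$ times a numerical coefficient, provided that the heavy masses are comparable. This is a power-counting estimate and not a bound. Adding it in quadrature changes the factor $1.7$ for Point $1'$ with $\nu=1/2$ to $1.9$.

\section{Implication}
\label{sec:implication}

We now allow the heavy masses to differ, and ask which combination $M_*$ represents. It is the value of $Q$ at which the logarithms in Eq.~\eqref{eq:t} cancel in $F$. For $c_{\tilde W}=-1$, a shift of $t_i$ changes $F$ by $dt_1-w\,dt_2-(1-w)\,dt_3$. At leading logarithmic order, the sfermion $\Phi$ thus enters $\ln M_*$ with a weight proportional to
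\begin{align}
(1-w)g_3^2S_3(\Phi)+wg_2^2S_2(\Phi)-g_1^2S_1(\Phi).
\end{align}
For one generation, $(S_1,S_2,S_3)$ is $(\frac16,\frac32,1)$ for $\tilde Q$, $(\frac43,0,\frac12)$ for $\tilde u$, $(\frac13,0,\frac12)$ for $\tilde d$, $(\frac12,\frac12,0)$ for $\tilde L$ and $(1,0,0)$ for $\tilde e$. The logarithms are summed over mass eigenstates, so only $\bar m_X=(\det m_{\tilde X}^2)^{1/6}$ appears, for any flavor mixing. At Point $1'$ we find
\begin{align}
M_*=\bar m_Q^{\,0.807}\;\bar m_u^{\,0.107}\;\bar m_d^{\,0.269}\;\bar m_L^{\,-0.018}\;\bar m_e^{\,-0.162}\;m_H^{-0.003}.
\label{eq:mean}
\end{align}
Thus $M_*$ is essentially a squark mass. Changing all slepton masses by a factor of three changes it by about 20\%.

The branching ratios supply the mass ratios. Summing the tree-level widths~\cite{SST2} over flavors, with $T_X={\rm Tr}\,(m_{\tilde X}^2)^{-2}$, gives
\begin{align}
\frac{x}{1-x}=\frac{g_1^2}{27g_2^2}\,\frac{f_{\tilde B}}{f_{\tilde W}}\left(1+\frac{8T_u+2T_d}{T_Q}\right).
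\label{eq:ratio}
\end{align}
The phase space function is the integral of Eq.~\eqref{eq:dist},
\begin{align}
f_\chi=\frac{2D_\chi^5(\mg+m_\chi)^3}{\mg^8}\big[U_0+(1+c_\chi)V_0\big]_{\epsilon=1},
\end{align}
and agrees with the function $f$ of Refs.~\cite{SST2,CHMNO}. At Point $1'$, varying the phase changes $f_{\tilde W}$ by a factor of $2.6$ and $f_{\tilde B}$ by a factor of $2.7$. Without information on the phases, the right-to-left mass ratio inferred from $x$ is ambiguous by a factor of about $(2.6\times2.7)^{1/4}\simeq1.6$. Equations~\eqref{eq:est}, used with reconstructed masses, remove this ambiguity without assuming anomaly mediation. The renormalization group correction to Eq.~\eqref{eq:ratio} is known~\cite{SST2}. It is about 20\% for squarks at $10^3$\,TeV, or 5\% in a mass ratio, and can be applied once $M_*$ is measured.

As an example, take the squark spectrum of Ref.~\cite{CHMNO}. It has $m_{\tilde d_i}=m_{\tilde u_i}/\sqrt2=r_Rm_{\tilde Q_i}$, and the third-generation masses are $r_3$ times the others. Then $(8T_u+2T_d)/T_Q=4r_R^{-4}$ and $y=1/(1+2r_3^4)$. Let the sleptons have mass $\zeta\bar m_Q$. Equation~\eqref{eq:mean} gives
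\begin{align}
m_{\tilde Q_{1,2}}\simeq0.96\,M_*\,r_3^{-1/3}\,r_R^{-0.38}\,\zeta^{0.18}.
\end{align}
At Point $1'$, $f_{\tilde B}/f_{\tilde W}=0.67$, and $x=y=0.5$ corresponds to $r_R=0.44$ and $r_3=0.84$. For $\zeta=1$ we obtain
\begin{align}
(m_{\tilde Q},m_{\tilde u},m_{\tilde d})_{1,2}&\simeq(350,\,215,\,150)\,{\rm TeV},\nonumber\\
(m_{\tilde Q},m_{\tilde u},m_{\tilde d})_{3}&\simeq(290,\,180,\,130)\,{\rm TeV}.
\end{align}
The ratios depend only on fourth roots of measured rates, so the error of these masses is dominated by the common factor $M_*$.

\section{Summary}
\label{sec:summary}

We have shown that gluino decay at the FCC-hh can determine the absolute squark mass scale in minimal pure gravity mediation, where branching ratios give only mass ratios. Given the three gaugino masses and the Wino--gluino phase, Eq.~\eqref{eq:master} has a unique solution for the weighted mean of sfermion masses in Eq.~\eqref{eq:mean}. The phase follows from the mean dijet masses squared in direct and cascade decays. At tree level in the decay, the estimators for the phase and the branching ratios are independent of how the gluinos are produced. The method needs neither a light Higgsino nor a displaced gluino decay.

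For a 6\,TeV gluino and $30\,{\rm ab}^{-1}$, our parton-level estimate fixes a scale of 250\,TeV to within a factor of about two. The result assumes that the gaugino masses receive no contributions beyond anomaly mediation and the Higgsino threshold. How much of this accuracy survives event reconstruction remains to be established by a detector simulation.

\end{document}
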